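# Two-zero texture Majorana neutrino mass matrices in a tilted flavor basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmology leaves only A1 and A2 among the fifteen two-zero textures of the Majorana neutrino mass matrix. This conclusion assumes that the zeros hold exactly in the charged-lepton mass basis. We remove the assumption by letting the texture basis be tilted through charged-lepton mixing or noncanonical kinetic terms. We derive the smallest tilt that produces a diagonal zero, for any spectrum and mixing. For the NuFIT 6.0 $3\sigma$ ranges and $\sum_i m_i\le0.072$ eV, textures B1–B4 and C need a tilt of $13.4^\circ$, and this value is attained. No texture other than A1 and A2 survives a smaller charged-lepton rotation. If the rotation is CKM-like, the other thirteen textures require $\sum_i m_i>0.104$ eV for normal ordering. Exclusions based on a limit of 0.13 eV are less robust. An $e$–$\mu$ rotation of $9.8^\circ$ makes texture C viable with inverted ordering, $\sum_i m_i=0.112$ eV and $m_{ee}=20$ meV.

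## I. Introduction

Oscillation experiments are sensitive to six of the nine physical parameters of a Majorana neutrino mass matrix. The two-zero ansatz [1, 2] sets two independent entries to zero, which is enough to predict the mass scale and the Majorana phases. There are fifteen such textures. In the notation of Refs. [1, 3], their vanishing entries are

| Texture | Zeros | Texture | Zeros | Texture | Zeros |
|---|---|---|---|---|---|
| A1 | $ee,\,e\mu$ | B4 | $\tau\tau,\,e\tau$ | E2 | $ee,\,\tau\tau$ |
| A2 | $ee,\,e\tau$ | C | $\mu\mu,\,\tau\tau$ | E3 | $ee,\,\mu\tau$ |
| B1 | $\mu\mu,\,e\tau$ | D1 | $\mu\mu,\,\mu\tau$ | F1 | $e\mu,\,e\tau$ |
| B2 | $\tau\tau,\,e\mu$ | D2 | $\tau\tau,\,\mu\tau$ | F2 | $e\mu,\,\mu\tau$ |
| B3 | $\mu\mu,\,e\mu$ | E1 | $ee,\,\mu\mu$ | F3 | $e\tau,\,\mu\tau$ |

The A, B and C textures fit the oscillation data. Treesukrat, Supanam and Uttayarat [4] found that B1–B4 and C need a lightest mass of at least 43 meV, which conflicts with $\Sigma\equiv\sum_i m_i\le0.13$ eV. They also showed that none of the seven allows a massless neutrino. Related conclusions appear in Ref. [5]. The recent analysis of Kitagawa *et al.* [6] finds that only A1 and A2 survive CMB and baryon acoustic oscillation data.

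These analyses take the charged-lepton mass matrix to be diagonal in the basis where the zeros hold. In flavor models this is often only approximate. Charged-lepton mixing fills in the zeros [7], and so can canonical normalization [8]. Radiative effects on zeros and vanishing minors were studied in Refs. [9, 10]. At the other extreme, an unrestricted change of basis can always create a diagonal zero [11]. One therefore needs to know how large a change of basis the classification tolerates.

In this work we answer this question analytically. We start from the triangle condition for a diagonal zero, used in Refs. [11, 12], and compute the exact distance of a flavor direction from the set where it holds. We then show that the second zero can be added without moving that direction. To our knowledge, the resulting thresholds are new. Every number below is a direct evaluation of the formulas given, and no scan is used.

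Section II defines the tilted basis. Section III derives the exact relations, and Sec. IV applies them to the data. We conclude in Sec. V.

## II. Two-zero textures in a tilted basis

Let $m_\nu$ be the mass matrix for canonically normalized doublets in the charged-lepton mass basis. It satisfies $U^Tm_\nu U=\hat m=\mathrm{diag}(m_1,m_2,m_3)$, where $U$ is the PMNS matrix in the standard parametrization. We assume that two entries vanish in
$$
\tilde m=V^Tm_\nu V , \tag{1}
$$
where $V$ is invertible. The other entries are unrestricted. A unitary $V$ describes charged-lepton mixing, and a general $V$ also includes kinetic mixing.

Rescaling a column of $V$ does not affect the zeros, so we normalize each column to unit length. We define the tilts
$$
\epsilon_a=\arccos|V_{aa}|,\qquad \epsilon=\max_a\epsilon_a,\qquad a=e,\mu,\tau . \tag{2}
$$
Earlier analyses [4–6] have $\epsilon=0$. The CKM matrix has tilts $(13.0^\circ,13.2^\circ,2.4^\circ)$.

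Introduce unit vectors $u_a$ and $f_a$ with components $u_{ai}=U^*_{ai}$ and $f_{ai}=(U^\dagger V)_{ia}$. Then
$$
\tilde m_{ab}=f_a^T\hat m f_b,\qquad \cos\epsilon_a=|u_a^\dagger f_a| . \tag{3}
$$
The $f_a$ are orthonormal exactly when $V$ is unitary. Define also $\sin\theta_a=|U_{a3}|$ and $\sin\tilde\theta_a=|f_{a3}|$. The angle between complex rays obeys the triangle inequality, so
$$
|\tilde\theta_a-\theta_a|\le\epsilon_a . \tag{4}
$$

With $(a,b,c)$ a permutation of the flavors, the textures form four classes:

- **Class I**, $\tilde m_{aa}=\tilde m_{ab}=0$: A1 and B3 ($c=\tau$), A2 and B4 ($c=\mu$), D1 and D2 ($c=e$).
- **Class II**, $\tilde m_{aa}=\tilde m_{bc}=0$: B1, B2 and E3.
- **Class III**, $\tilde m_{aa}=\tilde m_{bb}=0$: C, E1 and E2.
- **Class IV**, $\tilde m_{ab}=\tilde m_{ac}=0$: F1, F2 and F3.

## III. Neutrino phenomenology

### A. Experimental constraints

As in Refs. [4, 6], we use NuFIT 6.0 [13]. Each parameter varies independently over the range in Table I. We write $\Delta_{ij}=m_i^2-m_j^2$, and NO and IO for normal and inverted ordering.

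**Table I.** NuFIT 6.0 $3\sigma$ ranges.

| Parameter | NO | IO |
|---|---|---|
| $s_{12}^2$ | 0.275–0.345 | 0.275–0.345 |
| $s_{23}^2$ | 0.435–0.585 | 0.440–0.584 |
| $s_{13}^2$ | 0.02030–0.02388 | 0.02060–0.02409 |
| $\Delta_{21}$ [meV$^2$] | 69.2–80.5 | 69.2–80.5 |
| $\Delta_{31}$ (NO), $\Delta_{23}$ (IO) [meV$^2$] | 2451–2578 | 2421–2547 |
| $\delta$ | $124^\circ$–$364^\circ$ | $201^\circ$–$335^\circ$ |

Our lower bounds hold for every $\delta$, and our examples have $\delta$ in the listed range.

In $\Lambda$CDM, the 95% limits on $\Sigma$ are 120 meV from Planck with earlier baryon acoustic data [14], 72 meV with DESI DR1 [15], and 64 meV with DESI DR2 [16]. Reference [6] uses 113 meV for NO. These limits depend on the cosmological model and the prior, so we give results for several values. Table I implies $\Sigma>97.5$ meV for IO.

### B. The smallest tilt that produces a diagonal zero

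Fix a flavor $a$ and weights $w_i>0$, and let $x_i=|U_{ai}|^2>0$. Consider unit vectors $f$ with
$$
\sum_i w_if_i^2=0 . \tag{5}
$$
For $w_i=m_i$ and $f=f_a$, this is the condition $\tilde m_{aa}=0$.

Let $k$ label the largest $w_ix_i$. Set $\sigma_k=1$ and $\sigma_i=-1$ for $i\ne k$, and define
$$
\Phi(t)=\sum_i\frac{x_i}{1+\sigma_i\,t\,w_i},\qquad 0\le t<\frac1{\max_{i\ne k}w_i}. \tag{6}
$$
*The smallest angle $d_a[w]$ between $u_a$ and a solution of Eq. (5), minimized also over the Majorana phases, is given by*
$$
\boxed{\;\cos^2 d_a[w]=\min_t\Phi(t).\;} \tag{7}
$$

To prove this, note that Eq. (5) implies $\sum_i\sigma_iw_i|f_i|^2\le0$. The Cauchy–Schwarz inequality then gives, for every allowed $t$,
$$
|u_a^\dagger f|^2\le\Phi(t)\sum_i(1+\sigma_itw_i)|f_i|^2\le\Phi(t). \tag{8}
$$

It remains to attain the bound. The function $\Phi$ is convex, satisfies $\Phi(0)=1$, and diverges at the upper end of its range.

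If $\Phi'(0)\ge0$, the three numbers $w_ix_i$ form a triangle. The Majorana phases can then be chosen so that $f=u_a$ solves Eq. (5). Both sides of Eq. (7) equal one.

If $\Phi'(0)<0$, the minimum is at an interior point $t_*$. Choose the Majorana phases so that $u_{ai}^2=e^{i\alpha}\sigma_ix_i$ with a common $\alpha$, and put $g_i=u_{ai}/(1+\sigma_it_*w_i)$. Then
$$
\sum_iw_ig_i^2=-e^{i\alpha}\Phi'(t_*)=0,\qquad u_a^\dagger g=\Phi(t_*),\qquad |g|^2=\Phi(t_*)+t_*\Phi'(t_*)=\Phi(t_*).
$$
Thus $f=g/|g|$ attains the bound, which proves Eq. (7).

Equation (8) holds for any choice of $k$ and also when a weight vanishes. Any single value of $t$ gives a rigorous bound.

### C. Adding the second zero

Take all $m_i>0$. Any unit vector $f_a$ with $f_a^T\hat mf_a=0$ can be completed to an orthonormal basis realizing class I, II or III:

- **Class I.** Take $f_c=(\hat mf_a)^*/|\hat mf_a|$, which is orthogonal to $f_a$, and take $f_b$ orthogonal to both. Then $\tilde m_{ab}\propto f_c^\dagger f_b=0$.
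- **Class II.** Restrict $\hat m$ to the plane orthogonal to $f_a$, and diagonalize this symmetric $2\times2$ matrix by a unitary congruence.
- **Class III.** A quadratic form on a complex plane always vanishes on some unit vector. Choose such a vector in the plane orthogonal to $f_a$ as $f_b$.

*Hence, for each of the twelve textures with a diagonal zero $\tilde m_{aa}=0$, the minimum of $\epsilon_a$ is exactly $d_a[m]$. The minimum is the same for unitary and for general $V$.*

Class I gives a second exact threshold when $V$ is unitary. Its two zeros are equivalent to
$$
\hat mf_a=\lambda f_c^* \tag{9}
$$
for some $\lambda$. Orthogonality of $f_a$ and $f_c$ then gives $\sum_if_{ci}^2/m_i=0$, the known zero of the inverse mass matrix [17]. Conversely, any such $f_c$ defines an orthogonal $f_a$ through Eq. (9). *Thus the minimum of $\epsilon_c$ is exactly $d_c[1/m]$.*

For IO this condition implies
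$$
\tan^2\tilde\theta_c\le m_3/m_1 . \tag{10}
$$
Equation (10) also holds at $m_3=0$. In that case either $\lambda\ne0$, or $f_a$ is the third mass eigenstate, and both alternatives give $f_{c3}=0$.

For NO, apply the Cauchy–Schwarz inequality to the $i=1,2$ terms in Eq. (3). For any $V$, and for $a=b$ or $a\ne b$,
$$
\tilde m_{ab}=0\quad\Longrightarrow\quad\tan\tilde\theta_a\tan\tilde\theta_b\le m_2/m_3 . \tag{11}
$$

Finally, class IV with unitary $V$ has $\hat mf_a\propto f_a^*$. Then $f_a$ is an eigenvector of $\hat m^2$ and hence a mass eigenstate. Since $|U_{ai}|^2<0.711$ throughout Table I, class IV needs $\epsilon>32^\circ$.

### D. A relation for textures B1 and B2

For IO, the diagonal zero of B1 or B2 can occur with no tilt, so both zeros must be used. Let $V$ be unitary. Rephase the $f_a$ so that $n_a\equiv f_{a3}\ge0$, and write $z_a=n_a^2$ and $v_a=f_{a2}$. Then $\tilde mn=m_3n$, and $H=\tilde m\tilde m^\dagger$ has off-diagonal entries
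$$
H_{ab}=-\Delta_{13}n_an_b+\Delta_{21}v_av_b^* . \tag{12}
$$

For class II, put $X=\tilde m_{ab}n_b$, $Y=\tilde m_{ac}n_c$ and $R=\mathrm{Re}\,XY^*$. The equation $\tilde mn=m_3n$ gives
$$
X+Y=m_3n_a,\qquad z_b\tilde m_{bb}=m_3z_b-n_aX,\qquad z_c\tilde m_{cc}=m_3z_c-n_aY .
$$
The zeros give $H_{ab}=\tilde m_{ab}\tilde m_{bb}^*$, $H_{ac}=\tilde m_{ac}\tilde m_{cc}^*$ and $H_{bc}=\tilde m_{ab}\tilde m_{ac}^*$. Therefore
$$
\begin{aligned}
n_an_b^3\,\mathrm{Re}H_{ab}&=z_bR-(z_a-z_b)|X|^2, & n_bn_c\,\mathrm{Re}H_{bc}&=R,\\
n_an_c^3\,\mathrm{Re}H_{ac}&=z_cR-(z_a-z_c)|Y|^2, & m_3^2z_a&=|X|^2+|Y|^2+2R .
\end{aligned}
$$
Eliminating $|X|^2$, $|Y|^2$ and $R$ yields
$$
\begin{aligned}
m_3^2z_a(z_a-z_b)(z_a-z_c)={}&z_a(2z_a-z_b-z_c)\,n_bn_c\,\mathrm{Re}H_{bc}\\
&-(z_a-z_c)\,n_an_b^3\,\mathrm{Re}H_{ab}-(z_a-z_b)\,n_an_c^3\,\mathrm{Re}H_{ac}.
\end{aligned}
$$
Now insert Eq. (12) and use $n_av_a=-n_bv_b-n_cv_c$. The result is
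$$
m_3^2z_a(z_a-z_b)(z_a-z_c)=\Delta_{13}z_a^2(z_c-z_b)^2+\Delta_{21}Q, \tag{13}
$$
where
$$
Q=z_b^2(z_a-z_c)|v_b|^2+z_c^2(z_a-z_b)|v_c|^2+2(z_a^2-z_bz_c)\,n_bn_c\,\mathrm{Re}\,v_bv_c^* .
$$

For B1 and B2 take $b=e$. In all our applications,
$$
z_b\le0.12,\qquad z_a,z_c\ge0.29 . \tag{14}
$$
These inequalities give $0<z_a^2-z_bz_c\le z_a^2$. We also have $2|v_bv_c|\le1$.

Suppose that $z_a\le z_c$. Then the left side of Eq. (13) is nonpositive. However, $z_c-z_b\ge0.32$ and $Q\ge-z_b^2z_c-z_a^2n_bn_c\ge-z_a^2$, so the right side is positive for IO. This is a contradiction.

Hence $z_a>z_c$. It follows that $z_c<1/2$ and $Q\ge-z_a^2\sqrt{z_b/2}$. Dividing Eq. (13) by $z_a^2$ and using $z_a-z_b\le z_a$, we obtain the necessary condition
$$
m_3^2(1-z_b-2z_c)\ge\Delta_{13}(z_c-z_b)^2-\Delta_{21}\sqrt{z_b/2}. \tag{15}
$$
For $m_3<23$ meV, the right side minus the left side increases with $z_c$ and decreases with $z_b$ in the region (14). It is therefore enough to test the smallest $z_c$ and the largest $z_b$.

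## IV. Numerical bounds

### 1. Lower bounds for normal ordering

Every texture other than A1, A2 and F1 has a $\mu\mu$, $\tau\tau$ or $\mu\tau$ zero. For a diagonal zero we use Eq. (8) with $k=3$ and $w_i=r_i\equiv m_i/m_3$. Since $\sum_ix_i=1$,
$$
\Phi=\frac1{1-tr_2}-p\,x_1-q\,x_3, \tag{16}
$$
where
$$
p=\frac1{1-tr_2}-\frac1{1-tr_1},\qquad q=\frac1{1-tr_2}-\frac1{1+t},\qquad 0\le p\le q .
$$

For $a=\tau$ we have $x_3=c_{13}^2c_{23}^2$ and $x_1\ge\xi^2$, with equality at $\delta=0$. Here $\xi=s_{12}s_{23}-c_{12}c_{23}s_{13}>0$. The combination $p\xi^2+qx_3$ increases with $\theta_{12}$ and decreases with $\theta_{13}$. It also decreases with $\theta_{23}$, because
$$
\partial_{\theta_{23}}\xi^2\le s_{12}^2+c_{12}^2s_{13}^2<0.37,\qquad \partial_{\theta_{23}}x_3<-0.96 .
$$
Thus, for every $t$, the maximum of $\Phi$ over the angles and $\delta$ occurs at
$$
s_{12}^2=0.275,\quad s_{13}^2=0.02388,\quad s_{23}^2=0.585,\quad\delta=0 . \tag{17}
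$$
For $a=\mu$, the same argument gives $s_{23}^2=0.435$ and $\delta=180^\circ$. Rounding $x_1$ and $x_3$ downward, which can only raise $\Phi$, we use
$$
x^{(\tau)}=(0.1000,\,0.4950,\,0.4050),\qquad x^{(\mu)}=(0.0944,\,0.4810,\,0.4246). \tag{18}
$$
Since $p\le q$, the $\tau$ row gives the weaker bound.

The function $\Phi$ increases with $r_1$ and $r_2$, and both ratios increase with $\Sigma$. At fixed $\Sigma$, raising $\Delta_{31}$ lowers both ratios. Raising $\Delta_{21}$ lowers $r_1$ and raises $r_2$. The endpoints of Table I therefore give the upper limits on $r_1$ and $r_2$ in Table II.

For a $\mu\tau$ zero, Eqs. (4) and (11) give $\tan(\theta_\mu-\epsilon)\tan(\theta_\tau-\epsilon)\le r_2$ whenever $\epsilon<39.5^\circ$. Equivalently,
$$
\cos(\theta_\mu+\theta_\tau-2\epsilon)\ge\frac{1-r_2}{1+r_2}\cos(\theta_\mu-\theta_\tau).
$$
Both angles lie between $39.5^\circ$ and $49.3^\circ$, so $\cos(\theta_\mu-\theta_\tau)>0.985$. The identity $\cos(\theta_\mu+\theta_\tau)\cos(\theta_\mu-\theta_\tau)=s_{13}^2$ then gives $\theta_\mu+\theta_\tau>88.6^\circ$. Hence
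$$
2\epsilon\ge88.6^\circ-\arccos\left(0.985\,\frac{1-r_2}{1+r_2}\right). \tag{19}
$$

**Table II.** Lower bounds on the tilt for NO and any invertible $V$, rounded downward. The $\mu\mu$ and $\tau\tau$ columns are $\arccos\sqrt{\Phi(t)}$ at the listed $t$, using Eq. (18). The last column is Eq. (19).

| Condition | $r_1\le$ | $r_2\le$ | $t$ | $\mu\mu$ zero: $\epsilon_\mu$ | $\tau\tau$ zero: $\epsilon_\tau$ | $\mu\tau$ zero: $\epsilon$ |
|---|---|---|---|---|---|---|
| $m_1=0$ | 0 | 0.1813 | 0.80 | $19.1^\circ$ | $18.0^\circ$ | $20.8^\circ$ |
| $\Sigma\le64$ meV | 0.0948 | 0.2006 | 0.70 | $17.4^\circ$ | $16.3^\circ$ | $19.7^\circ$ |
| $\Sigma\le72$ meV | 0.1832 | 0.2524 | 0.50 | $14.4^\circ$ | $13.3^\circ$ | $17.3^\circ$ |
| $\Sigma\le90$ meV | 0.3380 | 0.3768 | 0.25 | $9.3^\circ$ | $8.1^\circ$ | $12.5^\circ$ |
| $\Sigma\le113$ meV | 0.4864 | 0.5106 | 0.12 | $5.2^\circ$ | $4.0^\circ$ | $8.6^\circ$ |
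| $\Sigma\le130$ meV | 0.5704 | 0.5888 | 0.06 | $3.1^\circ$ | $2.0^\circ$ | $6.6^\circ$ |

For example, the $\tau\tau$ entry at 72 meV follows from
$$
\Phi(0.5)=\frac{0.1000}{0.9084}+\frac{0.4950}{0.8738}+\frac{0.4050}{1.5}=0.94658,
$$
which gives $\epsilon_\tau>13.36^\circ$. Inverted ordering is impossible at this mass sum, and F1 needs a unitary tilt above $32^\circ$. We conclude:

*If $\Sigma\le72$ meV and $V$ is unitary with $\epsilon\le13.36^\circ$, the only possible two-zero textures are A1 and A2. For general invertible $V$, the exclusion holds for all the other textures except possibly F1.*

### 2. Sharpness of the threshold

Section III C shows that the bound on one tilt is attained. We now control all three tilts together.

Take the point (17), any NO spectrum with $m_1>0$ and $\Sigma\le72$ meV, and the Majorana phases that attain Eq. (7) for $a=\tau$. Let $f_\tau$ be the optimal vector, and keep $f_\mu=u_\mu$. Let $f_e$ be the unit vector closest to $u_e$ that satisfies $f_e^T\hat mu_\mu=0$. This realizes texture B2, with
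$$
\sin\epsilon_e=\frac{|u_e^T\hat mu_\mu|}{|\hat mu_\mu|}\le\frac{|0.1168+0.3689\,r_1-0.2521\,r_2|}{0.7556}<0.195 .
$$
Thus $\epsilon_e<11.3^\circ<\epsilon_\tau$ and $\epsilon_\mu=0$. The matrix $V$ is diagonally dominant and hence invertible.

*For each such spectrum, the smallest $\epsilon$ that allows one of B1–B4 and C is therefore exactly $d_\tau[m]$, evaluated at the point (17).*

In particular, consider
$$
(m_1,m_2,m_3)=(8.98,\,12.694,\,50.315)\ \text{meV}, \tag{20}
$$
which has $\Sigma=71.99$ meV, $\Delta_{21}=80.5$ meV$^2$ and $\Delta_{31}=2451$ meV$^2$. The minimum of $\Phi$ is 0.94617, at $t\simeq0.485$, and gives $d_\tau=13.42^\circ$. Together with the lower bound of $13.36^\circ$, this fixes the threshold for $\Sigma\le72$ meV at $13.4^\circ$.

Requiring $V$ to be unitary raises the threshold by at most $1.5^\circ$. To see this, take the spectrum (20) with $s_{12}^2=0.275$ and $s_{13}^2=0.0203$. Define
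$$
y_i=\frac{(1-|U_{ei}|^2)\,\lambda^2}{\lambda^2+m_i^2},
$$
and fix $\lambda$ by $\sum_iy_i=1$. This gives $\lambda^2=563.6$ meV$^2$ and $y=(0.2535,0.5681,0.1784)$.

The numbers $m_iy_i=(2.28,7.21,8.98)$ meV form a triangle. Hence some $f_\tau$ with $|f_{\tau i}|^2=y_i$ satisfies $f_\tau^T\hat mf_\tau=0$. Its class I completion realizes B4. Since $m_i^2y_i/\lambda^2=1-|U_{ei}|^2-y_i$ sums to one, the completion has $|f_{\mu i}|^2=m_i^2y_i/\lambda^2$ and $|f_{ei}|^2=|U_{ei}|^2$.

In the standard parametrization, the unitary matrix with rows $f_a^*$ has the chosen $\theta_{12}$ and $\theta_{13}$, a 2–3 angle of $64.74^\circ$, and $\cos\delta=-0.526$. After complex conjugation if necessary, $\delta=238^\circ$. A real $\mu$–$\tau$ rotation by $14.85^\circ$ turns it into a PMNS matrix with $s_{23}^2=0.585$.

### 3. Textures A1 and A2 with a vanishing lightest mass

Let $m_1=0$ and let $V$ be unitary. If $\lambda=0$ in Eq. (9), then $f_e$ is the first mass eigenstate and $\epsilon_e>32^\circ$.

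Otherwise $f_{c1}=0$. The zero $\tilde m_{ee}=0$ gives $m_2|f_{e2}|^2=m_3|f_{e3}|^2$, so Eq. (9) implies $\tan^2\tilde\theta_c=m_3/m_2$. With $r_2\le0.1813$, this gives $\tilde\theta_c>66.9^\circ$. Since $\theta_c<49.3^\circ$, we find $\epsilon_c>17.6^\circ$.

The first row of Table II and the bound on class IV cover the other thirteen textures. *No two-zero texture allows $m_1=0$ in NO for a charged-lepton rotation with $\epsilon\le17.6^\circ$.*

### 4. CKM-like rotations

We call a unitary $V$ CKM-like if its $e$–$\mu$, $\mu$–$\tau$ and $e$–$\tau$ off-diagonal entries have moduli at most 0.23, 0.045 and 0.01, respectively. The phases are arbitrary.

For either ordering, $|U_{e3}|\le0.156$, $0.651\le|U_{\mu3}|\le0.758$ and $0.636\le|U_{\tau3}|\le0.744$. Therefore
$$
|f_{\mu3}|\ge0.972(0.651)-0.23(0.156)-0.045(0.744)>0.5634 .
$$
In the same way, $|f_{\tau3}|>0.599$ and $|f_{e3}|<0.3378$. It follows that
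$$
z_\mu,z_\tau\ge0.3174,\qquad z_e\le0.1141,\qquad\tan^2\tilde\theta_{\mu},\ \tan^2\tilde\theta_{\tau}>0.464 . \tag{21}
$$

For NO, Eq. (11) now requires $r_2>0.464$ for a $\mu\mu$, $\tau\tau$ or $\mu\tau$ zero. Texture F1 is excluded by its tilt. Using $m_3^2=\Delta_{32}/(1-r_2^2)$ and $\Delta_{32}\ge2370.5$ meV$^2$, we obtain $m_3>54.9$ meV, $m_2>25.5$ meV and $m_1>23.8$ meV.

*For NO and CKM-like $V$, all thirteen textures other than A1 and A2 require $\Sigma>104$ meV.*

### 5. Textures A and B with inverted ordering

Let $V$ be unitary. Table I gives $\theta_\tau>39.58^\circ$, $\theta_\mu>40.94^\circ$, $\theta_e<8.93^\circ$ and $\Delta_{13}\ge2340.5$ meV$^2$. At fixed $\Sigma$, both $m_3$ and $m_3/m_1$ are largest for the smallest $\Delta_{23}$ and the largest $\Delta_{21}$. For class I, Eqs. (4) and (10) give $\epsilon_c\ge\theta_c-\arctan\sqrt{m_3/m_1}$. The results are in Table III.

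**Table III.** Lower bounds on the tilt for IO and unitary $V$.

| $\Sigma\le$ | $m_3\le$ | $m_3/m_1\le$ | A1, B3: $\epsilon_\tau$ | A2, B4: $\epsilon_\mu$ | B1, B2: $\epsilon$ |
|---|---|---|---|---|---|
| 120 meV | 16.80 meV | 0.3281 | $9.7^\circ$ | $11.1^\circ$ | $6.8^\circ$ |
| 130 meV | 22.53 meV | 0.4222 | $6.5^\circ$ | $7.9^\circ$ | $4.9^\circ$ |

To check the last column, suppose that $\epsilon$ does not exceed the listed value. Equation (4) then gives $z_e\le0.0736$ and $z_\mu,z_\tau\ge0.2931$ in the first row. In the second row it gives $z_e\le0.0572$ and $z_\mu,z_\tau\ge0.3237$. The right side of Eq. (15) exceeds the left side by at least 1.3 and 2.6 meV$^2$, respectively, which is a contradiction.

For CKM-like $V$ and $\Sigma\le120$ meV, the values (21) contradict Eq. (10). They also violate Eq. (15), by at least 6.6 meV$^2$. *Thus all A and B textures with IO and CKM-like $V$ require $\Sigma>120$ meV.*

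### 6. Texture C with inverted ordering

The last statement fails for texture C. Take the IO best-fit values [13]
$$
s_{12}^2=0.308,\quad s_{23}^2=0.550,\quad s_{13}^2=0.02231,\quad\Delta_{21}=74.9\ \text{meV}^2,\quad\Delta_{23}=2484\ \text{meV}^2,
$$
together with $\delta=210^\circ$. Then $|U_{\tau i}|^2=(0.23577,0.32427,0.43996)$. The spectrum
$$
(m_1,m_2,m_3)=(50.225,\,50.965,\,10.649)\ \text{meV}
$$
solves $m_2|U_{\tau2}|^2=m_1|U_{\tau1}|^2+m_3|U_{\tau3}|^2$.

Let $U^0$ be the PMNS matrix without Majorana phases. We choose these phases so that
$$
(m_\nu)_{ab}=\sum_i\kappa_im_i\,U^{0*}_{ai}U^{0*}_{bi}\,\frac{U^0_{\tau i}}{U^{0*}_{\tau i}},\qquad\kappa=(1,-1,1).
$$
Then $(m_\nu)_{\tau\tau}=0$. In meV, the $e$–$\mu$ block is
$$
(m_\nu)_{ee}=18.32+7.51i,\quad(m_\nu)_{e\mu}=-29.52-2.00i,\quad(m_\nu)_{\mu\mu}=-9.09+5.81i .
$$

Let $V$ be an $e$–$\mu$ rotation with second column proportional to $(\zeta,1,0)^T$. It preserves the $\tau\tau$ zero, and it produces a $\mu\mu$ zero when
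$$
(m_\nu)_{\mu\mu}+2\zeta(m_\nu)_{e\mu}+\zeta^2(m_\nu)_{ee}=0 .
$$
The smaller root has $|\zeta|=0.173$, so the rotation angle is $9.8^\circ$. Texture C is therefore realized with a CKM-like $V$ and
$$
m_{\rm light}=10.6\ \text{meV},\qquad\Sigma=112\ \text{meV},\qquad m_{ee}=19.8\ \text{meV}. \tag{22}
$$

For $V=1$, Ref. [4] finds that $m_{\rm light}$ and $m_{ee}$ are both at least 43 meV. The point (22) satisfies the cosmological limits used for IO in Refs. [4, 6]. It also lies below the KamLAND-Zen limit of 36–156 meV quoted there. The mechanism is related to the use of charged-lepton rotations to correct the solar angle in $L_e-L_\mu-L_\tau$ models [18].

## V. Conclusion and discussion

We have extended the cosmological test of two-zero textures to models whose zeros do not hold in the charged-lepton mass basis. Equation (7) gives the exact minimum tilt of a flavor carrying a diagonal zero, for all twelve textures that have one.

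For $\Sigma\le72$ meV, excluding B1–B4 and C requires only that the texture basis lie within $13.36^\circ$ of the charged-lepton mass basis, and a tilt of $13.42^\circ$ suffices to evade the exclusion. The threshold slightly exceeds the largest tilt of the CKM matrix. For $\Sigma\le64$ meV it is above $16.3^\circ$. With unitary mixing below these values, the eight D, E and F textures also remain excluded. The absence of a massless neutrino in NO persists up to at least $17.6^\circ$.

A limit of 0.13 eV does not give the same protection, as the example (22) shows. A limit below 97 meV excludes all thirteen textures other than A1 and A2 for every CKM-like rotation and both orderings.

Several questions remain open. For unitary $V$, we have only bracketed the threshold in $\epsilon$ at 72 meV, between $13.36^\circ$ and $14.85^\circ$. For IO, we have not minimized $\epsilon$ for the C, D and E textures. We make no claim about F1 with nonunitary $V$. Our thresholds refer to the ranges in Table I and are not confidence limits. Narrower ranges can only raise them, and Eq. (7) can be applied directly to future measurements of $\theta_{23}$ and $\delta$.
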